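\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{expl}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Circle}{\mathrm{S}^{1}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Imm}{\mathrm{Imm}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\br}[1]{\langle#1\rangle}
\newcommand{\ud}{\,\mathrm{d}}

\begin{document}

\title[Sharp well-posedness for fractional Sobolev metrics]{Sharp well-posedness for fractional Sobolev metrics on spaces of immersed curves}
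\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58D10, 58B20, 35A01, 35R25}
\keywords{Sobolev metrics of fractional order, geodesic completeness, ill-posedness}

\begin{abstract}
We determine the orders $r$ for which the geodesic equation of a reparametrization invariant $H^r$-metric on closed curves in $\RR^d$, $d\ge2$, is well-posed. On every Sobolev completion $\I^q$ with $q>\frac32$ and $q\ge r$ it is locally well-posed if and only if $r\ge1$. For $0<r<1$ and smooth data, solvability is decided by the sign of a scalar pressure: the equation is well-posed if the pressure is negative, and generically has no smooth solution otherwise. Finally, we prove that the $H^{3/2}$-metric is geodesically complete, which settles the critical case left open by Bauer, Heslin and Maor.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

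Many equations of fluid dynamics describe geodesics on a group of diffeomorphisms, and since the work of Ebin and Marsden \cite{EM} this has been a standard route to their well-posedness. For the right-invariant $H^r$-metric on $\Diff(\Circle)$, Escher and Kolev \cite{EK} obtained local well-posedness for $r\ge\frac12$. Geodesics exist for all time when $r\ge\frac32$; the endpoint is due to Preston and Washabaugh \cite{PW} and to Bauer, Kolev and Preston \cite{BKP}.

Less is known on the space $\Imm(\Circle,\RR^d)$ of immersed curves. For integer orders, local well-posedness goes back to \cite{MM} and global well-posedness to \cite{BMM}. Bauer, Bruveris and Kolev \cite{BBK} introduced a general class of metrics of fractional order $r$. They proved that the spray is smooth on the completion $\I^q$ if $r\ge1$ and $q\ge2r$, and also if $q=r>\frac32$. Bauer, Harms and Michor \cite{BHMi} extended the theory for $r\ge1$ to immersions between manifolds; for curves, their estimates on the fractional Laplacian require $q>\frac52$ and $q\ge r+1$. A first order elastic metric was treated for all $q>\frac32$ in \cite{BBHM}. Bauer, Heslin and Maor \cite{BHMa} proved geodesic completeness for $r>\frac32$ and incompleteness for $r<\frac32$, and they list $r=\frac32$ as an open problem. For $r<1$ the spray loses derivatives, and to our knowledge it was not known whether the initial value problem can be solved.

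In this paper we address these three gaps: the range of $q$, the critical order, and the orders below one. We write the geodesic equation of the metric $G_c(h,k)=\int\br{A_ch,k}\ud s$ as
\[
\partial_t\big(|c'|A_cc_t\big)=-\partial_\theta\big(W\,D_sc\big),
\]
where the scalar $W$, which we call the \emph{pressure}, is quadratic in $c_t$. Formally, a normal perturbation $n$ of frequency $\xi$ obeys $n_{tt}\approx W|\xi|^{2-2r}n$. This suggests that for $r<1$ the equation is dispersive where $W<0$ and has a Hadamard instability where $W>0$.

Our results hold for all metrics in the class of \cite{BBK}, with one exception at $r=0$ noted below.
\begin{itemize}
\item Let $q>\frac32$ and $q\ge r$. These conditions say only that $\I^q$ is open in $H^q$ and that the metric is defined on it. If $r\ge1$, the spray is smooth on $T\I^q$ (Theorem~\ref{thm:spray}). If $r<1$, generic data in $T\I^q$ admit no geodesic (Theorem~\ref{thm:sobolev}).
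\item Let $0<r<1$. On smooth curves the equation is locally well-posed if $\max W<0$, while generic data with $\max W>0$ admit no smooth geodesic. Data of the second kind always exist (Theorem~\ref{thm:sign}).
\item Let $r\ge\frac32$. A geodesic can only cease to exist if the length of the curve degenerates (Theorem~\ref{thm:global}).
\end{itemize}
For $A_c=(1-D_s^2)^r$, and for the metrics of \cite{BHMa}, the outcome on smooth curves is as follows.
\begin{center}
\begin{tabular}{c|l}
$r=0$ & no geodesic for generic data in a non-empty open set\\
$0<r\le\frac12$ & no geodesic for generic data\\
$\frac12<r<1$ & well-posed if $W<0$; no geodesic for generic other data\\
$1\le r<\frac32$ & locally but not globally well-posed \cite{BBK,BHMa}\\
$r\ge\frac32$ & globally well-posed (for $r>\frac32$ see \cite{BHMa})
\end{tabular}
\end{center}
At $r=0$ our result for smooth curves covers only the $L^2$-metric and does not classify all data. We also do not exclude that smooth data launch solutions of low regularity.

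\subsection*{Connections to earlier methods and to shape analysis}
The multilinear symbols in Section~\ref{sec:spray} come from \cite{EK}; the new point is a bound that is symmetric in all arguments. Section~\ref{sec:global} uses the logarithmic inequality of Brezis and Gallou\"et \cite{BG}, in the spirit of the results on $\Diff(\Circle)$. The condition $W<0$ is an analogue of the Rayleigh--Taylor condition for free boundaries \cite{Eb} and of positive tension in a whip \cite{Pr}. The principle that solvability of an elliptic Cauchy problem forces extra regularity of the data was developed for nonlinear differential equations by M\'etivier \cite{Me} and by Lerner, Morimoto and Xu \cite{LMX}. Our equation is nonlocal, and we implement this principle by a positive commutator estimate.

In shape analysis one works modulo reparametrizations, that is, with horizontal geodesics. Remark~\ref{rem:shape} shows that for $0<r<1$ this does not restore well-posedness.

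\section{Riemannian metrics on immersions}

Throughout, $d\ge2$ and $\Circle=\RR/2\pi\ZZ$. We write $\norm{\cdot}_\sigma$ and $(\cdot,\cdot)_\sigma$ for the norm and inner product of $H^\sigma$, and omit the index when $\sigma=0$. The mean of $f$ is $\overline f$, and $\Lambda$ is the multiplier with symbol $\br\xi=(1+\xi^2)^{1/2}$. A property is \emph{generic} if it holds outside a meagre set.

For $q>\frac32$ let $\I^q$ be the space of $H^q$-immersions $\Circle\to\RR^d$ and $\mathcal D^q$ the group of orientation preserving $H^q$-diffeomorphisms. A subset of $\I^q$, $T\I^q$ or $\mathcal D^q$ is called \emph{bounded} if the $H^q$-norms are bounded on it and $|c'|$, respectively $\psi'$, is bounded away from zero. We use the following standard facts; see \cite{BCD,IKT,EK}.
\begin{itemize}
\item Multiplication $H^\sigma\times H^{\sigma'}\to H^{\sigma'}$ is bounded if $\sigma>\frac12$ and $|\sigma'|\le\sigma$. For $\sigma\ge0$ one has $\norm{fg}_\sigma\lesssim\norm f_{L^\infty}\norm g_\sigma+\norm g_{L^\infty}\norm f_\sigma$.
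\item $\mathcal D^q$ is a topological group, and inversion preserves bounded sets. It acts continuously on $H^\sigma$, $0\le\sigma\le q$, by $R_\psi f=f\circ\psi$, with uniform bounds on bounded sets. By duality these bounds extend to $1-q\le\sigma\le q$.
\end{itemize}

A symbol $p$ on $\ZZ$ belongs to $\mathcal S^\mu$ if $|\Delta^\alpha p(\xi)|\le C_\alpha\br\xi^{\mu-\alpha}$ for all $\alpha$, where $\Delta p(\xi)=p(\xi+1)-p(\xi)$.

\begin{defn}[\cite{BBK}]
A family $A(\lambda)=a(\lambda,D)$, $\lambda>0$, of real Fourier multipliers is of class $\cE^{2r}_\lambda$ if $\lambda\mapsto a(\lambda,\cdot)$ is a smooth curve in $\mathcal S^{2r}$, each $a(\lambda,\xi)$ is a positive Hermitian $d\times d$ matrix, and $|a(\lambda,\xi)^{-1}|\lesssim\br\xi^{-2r}$ locally uniformly in $\lambda$.
\end{defn}

By \cite[Lemma~B.2]{BBK}, the positive square root $B(\lambda)$ of $A(\lambda)$ is of class $\cE^r_\lambda$. Let $\ell_c$ be the length of $c$, let $\psi_c(\theta)=\frac{2\pi}{\ell_c}\int_0^\theta|c'|$, and put $D_s=|c'|^{-1}\partial_\theta$, $\ud s=|c'|\ud\theta$. The metric of order $r\ge0$ defined by $A$ is
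\[
G_c(h,k)=\int_{\Circle}\br{A_ch,k}\ud s,\qquad A_c=R_{\psi_c}A(\ell_c)R_{\psi_c}^{-1}.
\]

\begin{expl}
Put $z=2\pi\xi/\lambda$. We call the metrics with symbols $(1+z^2)^r$ and $1+|z|^{2r}$ the \emph{standard metrics}. The first corresponds to $A_c=(1-D_s^2)^r$, and the second is the type studied in \cite{BHMa}. The $L^2$-metric has $a=1$.
\end{expl}

\section{The geodesic equation}

We work mostly in the constant speed coordinate $x=\psi_c(\theta)$. Given $(c,h)$, set
\begin{gather*}
\ell=\ell_c,\qquad \nu=2\pi/\ell,\qquad u=h\circ\psi_c^{-1},\qquad v=(D_sc)\circ\psi_c^{-1},\\
m=A(\ell)u,\qquad \rho=\nu\br{u_x,v},\qquad \Pi=\mathrm{Id}-v\otimes v .
\end{gather*}

\begin{defn}
The \emph{pressure} of $(c,h)$ is the function $W$ determined by
\[
W_x=\br{m,u_x},\qquad \overline W=\tfrac12\sum_{\xi}\br{(a+\ell\,\partial_\lambda a)(\ell,\xi)\hat u(\xi),\hat u(\xi)} .
\]
\end{defn}

It is periodic because $A(\ell)$ is symmetric and commutes with $\partial_x$. It depends only on $\ell$ and $u$, and is quadratic in $u$. An integration by parts identifies $W\circ\psi_c$ with the function $w+w_0$ in the proof of \cite[Theorem~4.1]{BBK}. By that theorem the geodesic equation is
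\begin{equation}\label{eq:geo}
\partial_t\big(|c'|A_cc_t\big)=-\partial_\theta\big((Wv)\circ\psi_c\big).
\end{equation}
With $h=c_t$ and $\beta=(\partial_t\psi_c)\circ\psi_c^{-1}$ it becomes
\begin{equation}\label{eq:euler}
\begin{gathered}
\dot\ell=\overline\rho\,\ell,\qquad \beta_x=\rho-\overline\rho,\qquad\beta(t,0)=0,\\
v_t+\beta v_x=\nu u_x-\rho v,\qquad
m_t+\beta m_x+\rho m=-\nu(Wv)_x .
\end{gathered}
\end{equation}
Conversely, take a smooth solution of \eqref{eq:euler} whose initial value comes from $(c_0,h_0)$. Define $\psi$ by $\psi_t=\beta\circ\psi$, $\psi(0)=\psi_{c_0}$, and put $c=c_0+\int_0^tu\circ\psi$. Then $c'$ and $\nu^{-1}\psi'\,v\circ\psi$ have the same initial value and the same time derivative. Hence $\psi=\psi_c$ and $c$ is a geodesic.

Since $a(\xi)^{T}=a(-\xi)$, symmetrization gives, for $\zeta\ne0$,
\begin{equation}\label{eq:What}
\hat W(\zeta)=\frac12\sum_{\xi+\eta=\zeta}\hat u(\eta)^{T}\Big(a(-\eta)+\eta\,\frac{a(\xi)-a(-\eta)}{\xi+\eta}\Big)\hat u(\xi).
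\end{equation}
The matrix in parentheses equals $(\eta a(\xi)+\xi a(-\eta))/\zeta$, so exchanging $\xi$ and $\eta$ transposes it.

\begin{lem}\label{lem:positive}
Let $0\le r<1$, $\ell>0$ and $x_0\in\Circle$. There is a smooth $u$ with $W(x_0)>0$.
\end{lem}

\begin{proof}
We may take $x_0=0$. Fix a unit vector $e$ and let $\alpha(\xi)=\br{a(\ell,\xi)e,e}$. This is an even symbol comparable to $\br\xi^{2r}$. There are arbitrarily large $N$ with $N\Delta\alpha(N)\le(1+r)\alpha(N)$, since otherwise $\alpha(N)\gtrsim N^{1+r}$.

Let $\hat u(\xi)=e$ for $N<|\xi|\le N+L$ and $\hat u(\xi)=0$ otherwise. Fix $L$ and let $N\to\infty$. Up to errors $o(N^{2r})$, each of the $2L^2$ pairs $(\xi,\eta)$ of equal sign contributes $\frac12\alpha(N)$ to \eqref{eq:What}. Each of the $2L(L-1)$ pairs of opposite sign with $\xi+\eta\neq0$ contributes $\frac12(\alpha(N)-N\Delta\alpha(N))$. Adding the mean, we get
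\[
W(0)\ge L^2\big(2\alpha(N)-N\Delta\alpha(N)\big)-CLN^{2r}-o(N^{2r})
\]
with $C$ independent of $L$. For the $N$ chosen above, the first term is at least $(1-r)L^2\alpha(N)$. Take first $L$ and then $N$ large.
\end{proof}

\begin{expl}\label{ex:sign}
For the $L^2$-metric, $W=\frac12|u|^2$. For the standard metrics, $a+\lambda\partial_\lambda a$ equals
\[
(1+z^2)^{r-1}\big(1+(1-2r)z^2\big)\qquad\text{or}\qquad 1+(1-2r)|z|^{2r}.
\]
If $r\le\frac12$, then $\overline W>0$ for every $u\ne0$. If $r>\frac12$, then $u=(\cos Nx,\sin Nx,0,\dots,0)$ has constant negative pressure for large $N$.
\end{expl}

\section{Smoothness of the spray}\label{sec:spray}

\begin{thm}\label{thm:spray}
Let $A\in\cE^{2r}_\lambda$ with $r\ge1$, and let $q>\frac32$, $q\ge r$. Then $G$ is a smooth metric on $\I^q$ with a smooth geodesic spray, which is bounded on bounded subsets of $T\I^q$. In particular, the geodesic equation is locally well-posed on $T\I^q$, with smooth dependence on the data.
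\end{thm}

Put $q^*=2r-q$, so that $2-q\le q^*\le q$. We have $G_c=\Gamma(\ell_c,\psi_c)$, where
\[
\Gamma(\lambda,\psi)(h,k)=\lambda\sum_\xi\big\langle a(\lambda,\xi)\,\widehat{h\circ\psi^{-1}}(\xi),\widehat{k\circ\psi^{-1}}(\xi)\big\rangle .
\]

\begin{lem}\label{lem:multi}
Let $\psi$ be smooth and $i,n\ge0$. The $(n+2)$-linear form $\partial_\lambda^iD_\psi^n\Gamma(\phi_1,\dots,\phi_n)(h,k)$ is bounded when any one argument is measured in $H^{q^*}$ and the others in $H^q$. The bound is uniform for $\lambda$ in compact sets and $\psi$ in bounded subsets of $\mathcal D^q$.
\end{lem}

\begin{proof}
The term $\xi=0$ is built from $\int h\psi'$ and $\int k\psi'$. It satisfies the claim because $q+q^*\ge1$. For $\xi\ne0$,
\[
\widehat{h\circ\psi^{-1}}(\xi)=\frac1{2\pi i\xi}\int h'e^{-i\xi\psi}\ud\theta .
\]
Define $b\in\mathcal S^{2r-2}$ by $b(\xi)=\partial_\lambda^i(\lambda a)/\xi^2$ and $b(0)=0$. The remaining part of the form is
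\[
\frac1{4\pi^2}\sum_\xi(-i\xi)^n\iint\br{b(\xi)h'(\theta),k'(\tilde\theta)}\,e^{-i\xi(\psi(\theta)-\psi(\tilde\theta))}\prod_{l=1}^n\big(\phi_l(\theta)-\phi_l(\tilde\theta)\big)\ud\theta\ud\tilde\theta .
\]
The substitution $x=\psi(\theta)$ replaces $\psi$ by the identity and each argument $f$ by $f\circ\psi^{-1}$. Since $R_\psi^{-1}$ is bounded on $H^q$ and $H^{q^*}$, we may assume $\psi=\mathrm{id}$.

Let $h,\phi_1,\dots,\phi_n,k$ have frequencies $\xi_0,\dots,\xi_{n+1}$. Only $\sum\xi_l=0$ contributes. The multiplier is then, up to a factor of modulus one, $\xi_0\xi_{n+1}$ times the iterated difference of $\xi^nb(\xi)$ at $\xi_0$ with steps $\xi_1,\dots,\xi_n$. This difference is a signed sum of $|\xi_1\cdots\xi_n|$ values of $\Delta^n(\xi^nb)\in\mathcal S^{2r-2}$ at points of size $O(\Xi)$, where $\Xi=\max_l\br{\xi_l}$. As $r\ge1$, the form with arguments $f_0,\dots,f_{n+1}$ is bounded by a multiple of
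\[
\sum_{\xi_0+\dots+\xi_{n+1}=0}\Xi^{2r-2}\prod_{l}\br{\xi_l}\,|\hat f_l(\xi_l)| .
\]
This expression is symmetric, so we may assume that $f_0$ is the argument in $H^{q^*}$.

The two largest frequencies are comparable to $\Xi$. If they are $\xi_0$ and $\xi_j$, we use $\Xi^{2r-2}\lesssim\br{\xi_0}^{q^*-1}\br{\xi_j}^{q-1}$. If they are $\xi_j$ and $\xi_l$ with $j,l\ne0$, then $q\ge r$ gives
\[
\Xi^{2r-2}\lesssim\br{\xi_j}^{q-1}\br{\xi_l}^{q-1}\br{\xi_0}^{q^*-q}.
\]
In both cases we estimate the two high frequency factors in $\ell^2$ and all others in $\ell^1$. This is possible because $\br\xi^{1-q}\in\ell^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spray}]
Smooth diffeomorphisms form a dense convex subset of any small ball in $\mathcal D^q$. By Lemma~\ref{lem:multi} and Taylor's formula along segments, all derivatives of $\Gamma$ are Lipschitz there. Hence $\Gamma$ and $\partial_\lambda\Gamma$ extend to smooth maps from $\RR^+\times\mathcal D^q$ into the bilinear forms on $H^q\times H^{q^*}$. Likewise $D_\psi\Gamma(\phi)(h,k)$ extends to a smooth map into the trilinear forms on $H^{q^*}\times H^q\times H^q$. It depends on $\phi$ only through $\phi'$, because $\Gamma$ is unchanged when a constant is added to $\psi$.

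The map $c\mapsto(\ell_c,\psi_c)$ is smooth, and
\[
D_{c,z}\ell_c=\int\br{z',D_sc}\ud\theta,\qquad
(D_{c,z}\psi_c)'=\nu\br{z',D_sc}-\ell_c^{-1}(D_{c,z}\ell_c)\,\psi_c' .
\]
Since $|q^*-1|\le q-1$, these formulas define bounded maps of $z\in H^{q^*}$ into $\RR$ and $H^{q^*-1}$, depending smoothly on $c\in\I^q$. The spray $c_{tt}=S_c(c_t)$ is characterized by
\[
G_c(S_c(h),z)=\tfrac12(D_{c,z}G)(h,h)-(D_{c,h}G)(h,z).
\]
We have shown that the right-hand side is a smooth map $T\I^q\to(H^{q^*})'$. The operator
\[
G_c=\nu^{-1}(R_{\psi_c}^{-1})^*A(\ell_c)R_{\psi_c}^{-1}:H^q\to(H^{q^*})'
\]
is invertible and depends smoothly on $c$. Thus $S$ is smooth. All bounds, including the one for $G_c^{-1}$, are uniform on bounded sets.
\end{proof}

\section{Global existence of geodesics}\label{sec:global}

\begin{thm}\label{thm:global}
Let $A\in\cE^{2r}_\lambda$ with $r\ge\frac32$, and let $q>\frac32$, $q\ge r$. If a geodesic in $\I^q$ or in $\Imm(\Circle,\RR^d)$ has a finite maximal time of existence $T$, then $\log\ell_{c(t)}$ is unbounded on $[0,T)$.
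\end{thm}

At $r=\frac32$ the energy controls neither $\norm{u_x}_{L^\infty}$ nor any Sobolev norm of $v$ of positive order. We therefore use estimates that are linear in the highest norms and otherwise involve $v$ only through $|v|=1$.

\begin{prop}\label{prop:apriori}
Let $r,q$ be as above and $T<\infty$. Consider smooth geodesics on intervals $[0,T']\subset[0,T]$ with initial data in a bounded subset of $T\I^q$ and with $|\log\ell|$ uniformly bounded. Then these geodesics stay in a bounded subset of $T\I^q$.
\end{prop}

\begin{proof}
Put $\sigma=q-1$, $p=r-1$ and $\mu=\sigma-2p$. Let $M$ be the primitive of $m-\overline m$ with mean zero. Conservation of energy gives
\[
\norm u_r+\norm M_{-p}+|\overline m|+|\overline\rho|\lesssim1 .
\]
Define $N^2=9+\norm v_\sigma^2+\norm M_\mu^2$ and $L=\log N$. Then $\norm u_q\lesssim N$. We split the Fourier series at $|\xi|=N^{1/(q-3/2)}$ and apply the Cauchy--Schwarz inequality to both parts. This gives
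\begin{equation}\label{eq:log}
\sum_\xi\br\xi|\hat u(\xi)|\lesssim\sqrt L .
\end{equation}
Since $|v|=1$, it follows that
\begin{equation}\label{eq:rho}
\norm\rho_{L^\infty}+\norm{\beta_x}_{L^\infty}\lesssim\sqrt L,\qquad
\norm{\beta}_{\sigma+1}+\norm{\rho v}_\sigma\lesssim\sqrt L\,N .
\end{equation}

We claim that
\begin{equation}\label{eq:Wbound}
\norm W_{-p}\lesssim\sqrt L,\qquad\norm W_\mu\lesssim\sqrt L\,N .
\end{equation}
The mean of $W$ is bounded. For $\zeta\neq0$, formula \eqref{eq:What} gives
\[
|\hat W(\zeta)|\lesssim\sum_{\xi+\eta=\zeta,\ |\eta|\le|\xi|}\br\xi^{2r-1}\br\eta\,|\hat u(\xi)|\,|\hat u(\eta)| .
\]
In the terms with $|\xi|\le2|\zeta|$, the frequencies $\xi$ and $\zeta$ are comparable. By Young's inequality and \eqref{eq:log}, their contribution to $\norm W_{\alpha+1-2r}$ is $O(\sqrt L\norm u_\alpha)$. We use this with $\alpha=r$ and $\alpha=q$.

In the other terms $|\zeta|<|\xi|/2\le|\eta|\le|\xi|$, so their sum is bounded by a multiple of
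\[
e(\zeta)=\sum_{|\xi|>|\zeta|}\br\xi^{2r}|\hat u(\xi)|^2\lesssim\min\big(1,\br\zeta^{2r-2q}N^2\big).
\]
The sum $\Sigma=\sum_\zeta\br\zeta^{2-2r}e(\zeta)$ is $O(1)$ if $r>\frac32$. It is $O(L)$ if $r=\frac32$, because then $q>r$. Finally,
\[
\sum_\zeta\br\zeta^{-2p}e(\zeta)^2\lesssim\Sigma,\qquad\sum_\zeta\br\zeta^{2\mu}e(\zeta)^2\lesssim N^2\Sigma .
\]
This proves \eqref{eq:Wbound}. By \eqref{eq:A1} we obtain $\norm{Wv}_\mu\lesssim\sqrt L\,N$.

The last equation of \eqref{eq:euler} reads $m_t+(\beta m)_x+\overline\rho\,m=-\nu(Wv)_x$. Integrating in $x$ gives
\[
M_t+\beta M_x=-\overline\rho\,M-\beta\,\overline m-\nu Wv+\mathrm{const}(t).
\]
We pair this with $M$ in $H^\mu$, which removes the constant, and we pair the equation for $v$ with $v$ in $H^\sigma$. The transport terms are estimated by \eqref{eq:A2}, \eqref{eq:A3} and \eqref{eq:rho}. The result is
\[
\dot N\lesssim N\sqrt{\log N},
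\]
so $N$ is bounded on $[0,T']$.

It remains to control the parametrization. The function $f=\log(\psi_c'\circ\psi_c^{-1})$ solves $f_t+\beta f_x=\beta_x$. Hence $\norm f_{L^\infty}$ is bounded, and \eqref{eq:A3} with Gronwall's lemma bounds $\norm f_\sigma$. Since $(\psi_c^{-1})'=e^{-f}$, both $\psi_c^{-1}$ and $\psi_c$ stay in a bounded subset of $\mathcal D^q$. Therefore $c_t=u\circ\psi_c$ and $c$ are bounded in $H^q$, and $|c'|=\psi_c'/\nu$ is bounded below.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Suppose that $\log\ell$ is bounded on $[0,T)$. A geodesic that stays in a bounded subset of $T\I^q$ has bounded acceleration by Theorem~\ref{thm:spray}, so it converges in $T\I^q$ as $t\to T$. For a smooth geodesic this applies to all large $q$ by Proposition~\ref{prop:apriori}. The limit is then smooth, and the geodesic continues by local well-posedness on $T\Imm$ \cite[Corollary~6.6]{BBK}.

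Now let the geodesic lie in $\I^q$, and let $T'<T$. Approximate its initial data in $H^q$ by smooth data. By continuous dependence, the corresponding geodesics exist in $\I^q$ on $[0,T']$ and converge to the given one. Their lengths are controlled, so they are smooth on $[0,T']$ by the previous paragraph. Proposition~\ref{prop:apriori} bounds them independently of $T'$. The bound passes to the limit, and again the geodesic continues.
\end{proof}

\begin{cor}
In the setting of Theorem~\ref{thm:global}, assume that $\lambda a(\lambda,\xi)\ge\gamma(\lambda)^2\xi^2$, where $\gamma>0$ is continuous and integrable neither at $0$ nor at $\infty$. Then $\I^q$ and $\Imm(\Circle,\RR^d)$ are geodesically complete. In particular, a standard metric is geodesically complete if and only if $r\ge\frac32$.
\end{cor}

\begin{proof}
From $\dot\ell=\int\br{u_x,v}\ud x$ we get $\gamma(\ell)^2\dot\ell^2\le4\pi^2G_c(c_t,c_t)$. Thus $\log\ell$ is bounded in finite time. For $r\ge\frac32$ the standard symbols satisfy $a\ge|z|^3\ge(2\pi/\lambda)^3\xi^2$, so we can take $\gamma=1/\lambda$.

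The converse is the example of \cite{BHMa}. Concentric circles of radius $\varrho(t)$ form a geodesic when $\varrho\,a(2\pi\varrho,1)\dot\varrho^2$ is constant. Since $\varrho\,a(2\pi\varrho,1)\sim\varrho^{1-2r}$ near $0$, they shrink to a point in finite time if $r<\frac32$.
\end{proof}

\section{Metrics of order less than one: Sobolev curves}

For $r<1$, a geodesic in $\I^q$ means a path $c\in C^1([0,T],\I^q)$, $T>0$, that solves \eqref{eq:geo} in the sense of distributions. The proof below shows that both sides of \eqref{eq:geo} are defined.

\begin{thm}\label{thm:sobolev}
Let $A\in\cE^{2r}_\lambda$ with $0\le r<1$, and let $q>\frac32$. The initial data of geodesics in $\I^q$ form a meagre subset of $T\I^q$.
\end{thm}

\begin{proof}
Let $\sigma=q-1$ and $\epsilon=\min(1,2-2r)$. Then $|\sigma+\epsilon-1|\le\sigma$, and $m$ and $W_x$ lie in $H^{\sigma+\epsilon-1}$. Along a geodesic, $|c'|A_cc_t$ is therefore bounded in $H^{\sigma+\epsilon-1}$. Moreover, $\tilde W=W\circ\psi_c$ is continuous in $H^{\sigma+\epsilon}$, and $\tilde v=D_sc$ is Lipschitz in $H^\sigma$.

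By \eqref{eq:geo}, $\int_0^t\tilde W\tilde v$ is bounded in $H^{\sigma+\epsilon}$. With $w_t=t^{-1}\int_0^t\tilde W$ this gives
\[
w_t\,\tilde v(0)=O_{H^{\sigma+\epsilon}}(t^{-1})+O_{H^\sigma}(t).
\]
Let $\chi$ be a cut-off function supported where $\tilde W(0)\neq0$. For small $t$, $\chi/w_t$ is bounded in $H^{\sigma+\epsilon}$. So the $n$-th dyadic block of $\chi\tilde v(0)$ has $L^2$-norm $O(2^{-n\sigma}(2^{-n\epsilon}t^{-1}+t))$. Choosing $t=2^{-n\epsilon/2}$, we find $\chi\tilde v(0)\in H^{\sigma+\epsilon/3}$.

Thus the initial data either satisfy $W\equiv0$, or lie in one of countably many closed sets $\{\norm{\chi D_sc}_{\sigma+\epsilon/3}\le n\}$ with $\chi\not\equiv0$. The closed set $\{W\equiv0\}$ has empty interior, because $h\mapsto W$ is a non-zero quadratic map for each $c$ by Lemma~\ref{lem:positive}.

The other sets also have empty interior. Take a smooth curve, an arc on which $\chi\neq0$, and coordinates such that $c_1'\ne0$ on this arc. Add to $c_2$ a small $H^q$ function that is nowhere locally $H^{q+\epsilon/3}$. Then the quotient $c_2'/c_1'$ of two components of $D_sc$ is not locally $H^{\sigma+\epsilon/3}$ on the arc.
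\end{proof}

\section{Metrics of order less than one: smooth curves}

Theorem~\ref{thm:sobolev} says nothing about smooth data, and it does not see the sign of $W$. Define open subsets of $T\Imm(\Circle,\RR^d)$ by
\[
\cU_-=\{\max W<0\},\qquad\cU_+=\{\max W>0\}.
\]

\begin{thm}\label{thm:sign}
Let $A\in\cE^{2r}_\lambda$ with $0<r<1$.
\begin{enumerate}
\item Data in $\cU_-$ admit a unique smooth geodesic on a locally uniform time interval, and it depends continuously on the data.
\item The data in $\cU_+$ that admit a smooth geodesic on some interval $[0,T]$, $T>0$, form a meagre set.
\item $\cU_+$ meets every tangent space, and $\cU_+\cup\cU_-$ is dense.
\end{enumerate}
For the $L^2$-metric, \textup{(2)} holds with $\cU_+$ replaced by the open set of data with $|\br{u,v}|>|\Pi u|$ at some point.
\end{thm}

\subsection{The differentiated equation}
Fix a large absolute constant, say $k=50$. We call a family of smooth solutions of \eqref{eq:euler} on $[0,T]$ \emph{controlled} if $\ell$, $1/\ell$, $\norm u_{C^k}$ and $\norm v_{C^k}$ are uniformly bounded. Then $u,v,m,\rho,\beta,W$ and their first time derivatives are bounded in $C^{k-10}$. All constants below are uniform over the family.

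An operator is \emph{admissible of order $\mu$} if it is a finite sum of products of matrix functions bounded in $C^{30}$ and multipliers bounded in classes $\mathcal S^{\mu_i}$ with $\sum\mu_i\le\mu$. Such operators will act only on a fixed bounded range of Sobolev spaces, where they lower the index by $\mu$.

Let $P$ be admissible of order $\mu$ and let $f$ be a scalar function bounded in $C^{30}$. Then $[P,f]$ has order $\mu-1$, and
\begin{equation}\label{eq:comm}
[P,f]=f_xP'+(\text{an operator of order }\mu-2),
\end{equation}
where $P'$ is admissible of order $\mu-1$ and independent of $f$. For a multiplier $p(D)$ this follows from the discrete Taylor expansion of the kernel $(p(\xi)-p(\eta))\hat f(\xi-\eta)$, and for products from the Leibniz rule. The same holds for a scalar multiplier and a matrix function. We also use \emph{pseudolocality}: $\chi_1p(D)\chi_2$ is smoothing if the smooth functions $\chi_1,\chi_2$ have disjoint supports.

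Write $B=B(\ell)$ and $S=m\otimes v+v\otimes m$. We consider operators
\[
\cP=-\beta\partial_x+\nu\cP_1+\cP_0,\qquad
\cP_1=\begin{pmatrix}0&\Pi\,\partial_xB^{-1}\\-B^{-1}\partial_xW\Pi&-B^{-1}\partial_xSB^{-1}\end{pmatrix},
\]
with $\cP_0$ admissible of order $0$. Let $J=\operatorname{diag}(-W,1)$. The off-diagonal part of $J\cP_1$ is skew-adjoint, and $S$ is symmetric. Therefore
\begin{equation}\label{eq:sym}
J\cP+\cP^*J\quad\text{has order }0 .
\end{equation}

\begin{lem}\label{lem:diff}
Let $0\le r<1$ and $j\ge k$. Let $\chi$ be smooth and equal to $1$ on an open set $I\subset\Circle$. For a controlled family put
\[
X=\big(\partial_x^j(\chi v),\,B\partial_x^j(\chi u)\big),\qquad R=1+\norm{\chi v}_{j-1}+\norm{\chi u}_{j-1+r}.
\]
Write $f\equiv g$ if $\norm{\chi_1(f-g)}\lesssim R$ for each $\chi_1\in C_c^\infty(I)$. Then $\norm X_{-1}\lesssim R$ and $\Pi X_1\equiv X_1$. Moreover, $\partial_tX\equiv\cP X$ for a suitable $\cP_0$.
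\end{lem}

\begin{proof}
The first bound is clear. By pseudolocality and the product estimate, $R$ controls the following norms locally in $I$:
\[
v,\beta,W\in H^{j-1},\qquad u\in H^{j-1+r},\qquad m\in H^{j-1-r},\qquad\rho\in H^{j-2}.
\]
In the Leibniz expansion of $\partial^n(fg)$, consider the terms in which both factors carry at least three derivatives. By the Gagliardo--Nirenberg inequality, they are bounded locally in $L^2$ by the local $H^{n-3}$-norms of $f$ and $g$ times their $C^3$-norms. For all products below these terms are $O(R)$.

Put $V=\partial^jv$ and $U=\partial^ju$. Let $[\,\cdots]$ denote a linear combination of the listed quantities with coefficients bounded in $C^{30}$. Collecting the remaining terms, we get
\[
\partial^j\beta\equiv[U],\qquad\partial^{j-1}\rho\equiv[U],\qquad\partial^j\rho\equiv\nu\br{U_x,v}+[U,V].
\]
Differentiating $|v|^2=1$ gives $\br{V,v}\equiv0$ and $\br{V_x,v}\equiv[V]$. With errors that are $O(R)$ locally in $H^{-r}$, we also have
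\[
\partial^jW=[U],\qquad\partial^{j+1}W=\br{m,U_x}+[U,\partial^jm].
\]
Inserting this in \eqref{eq:euler} yields
\begin{align*}
V_t&\equiv-\beta V_x+\nu\Pi U_x+[U,V],\\
\partial^jm_t&=-\beta\,\partial^{j+1}m-\nu\,\partial_x(W\Pi V+SU)+[U,V,\partial^jm],
\end{align*}
the second equation again with an error $O(R)$ locally in $H^{-r}$.

On $I$ we have $V=X_1$ and $U=B^{-1}X_2$. By pseudolocality, $\partial^jm-BX_2$ is bounded in every local Sobolev norm on $I$, and
\[
\partial_tX_2\equiv B^{-1}\partial^jm_t+(\dot B-B^{-1}\dot A)B^{-1}X_2 .
\]
Express the right-hand side of the equation for $\partial^jm_t$ through $X$. The error is then $O(R)$ locally in $H^{-r}$ and globally in $H^{-j-2}$, so $B^{-1}$ maps it to a term $\equiv0$. Finally, by \eqref{eq:comm}, $B^{-1}\beta\partial_xB-\beta\partial_x$ is the sum of an admissible operator of order $0$ and an operator of order $-1$.
\end{proof}

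\subsection{Negative pressure}

\begin{proof}[Proof of Theorem~\ref{thm:sign}(1)]
\emph{Existence.} For $0<\epsilon\le1$, add $\epsilon(v_{xx}+|v_x|^2v)$ and $\epsilon m_{xx}$ to the right-hand sides of the equations for $v$ and $m$ in \eqref{eq:euler}. We obtain a semilinear heat system for $(v,u)$, coupled to an ODE for $\ell$, whose nonlinearity is smooth from $H^{j+1}$ to $H^j$ for large $j$. It has smooth local solutions, which persist while $\log\ell$ and these norms are bounded \cite[Chapter~15]{Ta}. The function $|v|^2-1$ solves a homogeneous linear parabolic equation, so it vanishes.

The computation of Lemma~\ref{lem:diff} with $\chi=1$ now gives
\[
\partial_tX=\cP X+\epsilon X_{xx}+O(1+\norm X)+\epsilon\,O(\norm{X_x}).
\]
Choose $w>0$ with $W<-2w$ initially, and bounds for $\ell^{\pm1}$, $\norm u_{C^k}$, $\norm v_{C^k}$ larger than the initial values. As long as these bounds and $W\le-w$ hold, $(JX,X)$ is comparable to $\norm X^2$, and
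\[
(JX,X_{xx})\le-\kappa\norm{X_x}^2+C\norm X^2\qquad\text{for some }\kappa>0 .
\]
By \eqref{eq:sym} we get $\frac{d}{dt}(JX,X)\le C_j(1+(JX,X))$, uniformly in $\epsilon$.

For $j=k+3$ this bounds $u_t$ and $v_t$ in $C^k$. The assumed bounds therefore persist on an interval $[0,T]$ that is independent of $\epsilon$ and locally uniform in the data. On it all Sobolev norms are bounded. The Arzel\`a--Ascoli theorem gives a smooth solution of \eqref{eq:euler} as $\epsilon\to0$.

\emph{Uniqueness.} Let $\delta u$, $\delta v$, \dots\ be the differences between this solution and another smooth solution $(\tilde\ell,\tilde u,\tilde v)$. Put $X=(\Lambda\delta v,B\Lambda\delta u)$ and $Z=\norm X+|\delta\ell|$. Then $\delta\beta$, $\delta W$, $\delta\rho-\nu\br{\delta u_x,v}$ and $\br{\delta v_x,v}=-\br{\tilde v_x,\delta v}$ are $O(Z)$ in $H^1$. Hence
\begin{align*}
\partial_t\delta v&=-\beta\,\delta v_x+\nu\Pi\,\delta u_x+O_{H^1}(Z),\\
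\partial_t(A\delta u)&=-\beta A\delta u_x-\nu\,\partial_x(W\Pi\delta v+S\delta u)+O_{H^{1-r}}(Z).
\end{align*}
It follows that $\partial_tX=\cP X+O(Z)$ and $\partial_t\delta\ell=O(Z)$. By \eqref{eq:sym} and Gronwall's lemma for $(JX,X)+(\delta\ell)^2$, we get $Z=0$.

Continuous dependence follows by compactness from uniqueness and the locally uniform bounds.
\end{proof}

\subsection{Positive pressure}
Where the pressure is positive, the existence of a solution forces the initial curve to be as regular as the initial velocity allows.

\begin{prop}\label{prop:gain}
Let $0<r<1$, or let $G$ be the $L^2$-metric. Consider a controlled family, a point $x_0$ and $w>0$. Put $W_0=W(0,x_0)$. Put $n_0=0$ if $r>0$ and $n_0=|\Pi u|(0,x_0)$ for the $L^2$-metric. Assume that $W_0\ge n_0^2+w$ throughout the family. If $n\ge k$ and $u(0)$ is bounded in $H^{n+r}$, then $v(0)$ is bounded in $H^n$ on a neighbourhood of $x_0$.
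\end{prop}

\begin{proof}
We show by induction on $j=k-1,\dots,n$ that there are $T_j>0$ and a cut-off function $\chi_j$, equal to $1$ near $x_0$, such that
\begin{equation}\label{eq:ind}
\norm{\chi_jv(0)}_j^2+\int_0^{T_j}\big(\norm{\chi_jv}_j^2+\norm{\chi_ju}_{j+r}^2\big)\ud t\le C .
\end{equation}
For $j=k-1$ this holds because the family is controlled. Assume it for $j-1$ and apply Lemma~\ref{lem:diff} with $\chi=\chi_{j-1}$. Then $R(0)$, $\norm{X_2(0)}$ and $\int_0^{T_{j-1}}R^2$ are bounded.

\emph{Step 1: localization.} Fix an integer $b\ge\max(k,1/(1-r))$. For small $\tau>0$ and $0\le t\le\tau$ let
\[
y=\tau-t-1+\cos(x-x_0),\qquad y_+=\max(y,0),\qquad Y=y_+^bX .
\]
The support of $y_+$ lies in $I$. On it, $|y|$, $|y_x|$ and the oscillation of all coefficients are $O(\sqrt\tau)$. The constants below do not depend on $\tau$. By \eqref{eq:comm},
\begin{equation}\label{eq:Y}
\partial_tY=\cP Y-b\,y_+^{b-1}(1+y_x\mathcal Q)X+O(R)
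\end{equation}
in $L^2$, where $\mathcal Q$ is admissible of order $0$. We also have $\norm Y_{-1}\lesssim R$, $\norm{Y_1-\Pi Y_1}\lesssim R$ and $\norm{y_+^b\mathcal QX}\lesssim\norm Y+R$. Lemma~\ref{lem:weight} gives, for every $\delta>0$,
\begin{equation}\label{eq:low}
\norm Y_{r-1}+\norm{y_+^{b-1}(1+y_x\mathcal Q)X}_{r-1}\lesssim\norm{y_+^{b-1}X}_{r-1}+R\le\delta\norm Y+C_\delta R .
\end{equation}
We call a term \emph{negligible} if for every $\delta>0$ it is bounded by
\[
C(\sqrt\tau+\delta)\norm Y^2+C_\delta R^2 .
\]

\emph{Step 2: the energy.} Let $\mathcal H=(yJY,Y)$. We have
\[
2(yJ\cP Y,Y)=\big((J\cP+\cP^*J)Y,yY\big)+\big([\cP^*J,y]Y,Y\big),
\]
which is negligible by \eqref{eq:sym} and \eqref{eq:comm}. So are $(yJ_tY,Y)$ and the contributions of $y_x\mathcal Q$ and $O(R)$ in \eqref{eq:Y}. Since $y_t=-1$, we obtain, up to negligible terms,
\begin{equation}\label{eq:H}
-\frac{\dot{\mathcal H}}{2b+1}=(JY,Y)=\norm{Y_2}^2-W_0\norm{Y_1}^2 .
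\end{equation}

\emph{Step 3: the virial.} Let $\mathcal V=(Y_1,KY_2)$, where $K=\partial_x\Lambda^{2r-2}B^{-1}$ has order $r-1$. The transport term contributes $(Y_1,(\partial_x\beta K-K\beta\partial_x)Y_2)$ to $\dot{\mathcal V}$, and this operator also has order $r-1$. By \eqref{eq:low}, this contribution is negligible. So are those of $\dot K$, of $\cP_0$ and of the last two terms in \eqref{eq:Y}.

It remains to consider $\cP_1$. Let $E=\Lambda^{2r}A(\ell)^{-1}$. It has order $0$, and $E\ge e_0$ for a constant $e_0>0$. Up to negligible terms,
\begin{align*}
\big((\cP_1Y)_1,KY_2\big)&=\norm{\Pi\Lambda^{r-1}\partial_xB^{-1}Y_2}^2\ge0,\\
\big(Y_1,K(\cP_1Y)_2\big)&=W_0(EY_1,Y_1)+(EY_1,SB^{-1}Y_2).
\end{align*}
If $r>0$, the last term is $O(\norm Y\norm Y_{-r})$, which is negligible by interpolation between $L^2$ and $H^{-1}$. For the $L^2$-metric we have $E=B=1$, we take $e_0=1$, and $|S\Pi Y_1|\le|\Pi u|\,|Y_1|$. In both cases, up to negligible terms,
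\begin{equation}\label{eq:V}
\frac{\dot{\mathcal V}}{\nu(0)e_0}\ge W_0\norm{Y_1}^2-n_0\norm{Y_1}\norm{Y_2}.
\end{equation}

\emph{Step 4: conclusion.} Put
\[
\mathcal L=-\frac{\mathcal H}{2b+1}+\frac{2\,\mathcal V}{\nu(0)e_0}.
\]
By \eqref{eq:H} and \eqref{eq:V}, up to negligible terms,
\[
\dot{\mathcal L}\ge\norm{Y_2}^2+W_0\norm{Y_1}^2-2n_0\norm{Y_1}\norm{Y_2}.
\]
This form is uniformly positive definite, since $W_0\ge n_0^2+w$. Fixing $\delta$ and $\tau$ small, we get $\dot{\mathcal L}\ge\kappa\norm Y^2-CR^2$ with $\kappa>0$. Because $\mathcal L(\tau)=0$,
\[
\mathcal L(0)+\kappa\int_0^\tau\norm Y^2\ud t\le C .
\]
At $t=0$, $\norm{Y_2}$ and $R$ are bounded. Hence
\[
-\mathcal H(0)\ge\tfrac w2\norm{y_+^{b+1}X_1}^2-C,\qquad
|\mathcal V(0)|\lesssim\norm{y_+^bX_1}_{r-1}\lesssim\norm{y_+^{b+1}X_1}+1,
\]
where the last step is Lemma~\ref{lem:weight}. It follows that $\norm{y_+^{b+1}X_1(0)}$ and $\int_0^\tau\norm Y^2$ are bounded.

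Take $T_j=\tau/2$ and $\chi_j$ supported where $1-\cos(x-x_0)<\tau/4$. Commuting $\chi_j$ with $\partial_x^j$ and $B$ costs $O(R)$, so \eqref{eq:ind} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sign}(2), (3)]
We use $(c,u)$ as coordinates on $T\Imm$. Let $\mathcal F_i$ be the set of data that admit a smooth geodesic on $[0,1/i]$ along which $\ell$, $1/\ell$, $\norm u_{C^k}$ and $\norm v_{C^k}$ are at most $i$. For (2), and for the claim on the $L^2$-metric, it suffices to show that $\mathcal F_i$ is not dense in any non-empty open subset $\mathcal O$ of $\cU_+$.

Suppose that it is. Choose $(c_*,u_*)\in\mathcal O$ and $x_0=\psi_{c_*}(\theta_0)$ such that $W_0>n_0^2$. For the $L^2$-metric this is exactly the condition $|\br{u,v}|>|\Pi u|$. Choose $n>k$ such that $(c,u_*)\in\mathcal O$ whenever $c$ is $C^{n-1}$-close to $c_*$. With a unit vector $e\perp c_*'(\theta_0)$ put
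\[
c_N=c_*+N^{-n}\cos(N\theta)\,e .
\]
Then $(c_N,u_*)\in\mathcal O$ for large $N$, and $c_N$ is bounded in $C^n$. Up to bounded terms, $D_s^{n+1}c_N$ is the normal part of $|c_N'|^{-n-1}\partial_\theta^{n+1}c_N$. Its $L^2$-norm on any neighbourhood of $\theta_0$ therefore tends to infinity.

Pick elements of $\mathcal F_i$ within distance $1/N$ of $(c_N,u_*)$ in $C^{n+1}$. For large $N$ their geodesics satisfy the hypotheses of Proposition~\ref{prop:gain}. But $v(0)$ is unbounded in $H^n$ on every neighbourhood of $x_0$, a contradiction.

The first claim in (3) is Lemma~\ref{lem:positive}. For the second, let $\max W=W(x_0)=0$ for some $(c,u)$, and take $u_1$ with positive pressure at $x_0$. By the parallelogram law, one of $(c,u\pm\epsilon u_1)$ lies in $\cU_+$ for every $\epsilon>0$.
\end{proof}

\begin{cor}
For every $A\in\cE^{2r}_\lambda$ with $r>0$, the geodesic equation is locally well-posed on $T\Imm(\Circle,\RR^d)$ if and only if $r\ge1$. It is not locally well-posed for the $L^2$-metric. For the standard metrics, generic smooth data admit no smooth geodesic if $0<r\le\frac12$, while both $\cU_+$ and $\cU_-$ are non-empty if $\frac12<r<1$.
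\end{cor}

\begin{proof}
Combine \cite[Corollary~6.6]{BBK}, Theorem~\ref{thm:sign}, Baire's theorem and Example~\ref{ex:sign}.
\end{proof}

\begin{rem}\label{rem:shape}
For $0<r<1$, part (2) also holds relative to the closed set of horizontal data, defined by $\br{m,v}=0$. In the proof, take $n$ large, $c_N=c_*+N^{r-n-1}\cos(N\theta)e$ and $m_N=\Pi_Nm_*$, where $\Pi_N$ is the normal projection of $c_N$. These data are horizontal and converge to $(c_*,u_*)$ in $C^{n-2}$. Both $v_N$ and $m_N$ are bounded in $H^{n-r}$, so $u_N$ is bounded in $H^{n+r}$. Yet $v_N$ is unbounded in $H^n$ near $x_0$, and Proposition~\ref{prop:gain} gives the same contradiction. For the standard metrics, large circles with radial velocity are horizontal data in $\cU_+$.
\end{rem}

\appendix
\section{Product and commutator estimates}

Let $f_n=\varphi_n(D)f$, $n\ge0$, be a Littlewood--Paley decomposition. We use Bony's decomposition $fg=T_gf+T_fg+\mathcal R(f,g)$ and two standard bounds \cite[Chapters~2 and~3]{BCD}. For all real $\mu$ and scalar $\beta$ of mean zero,
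\begin{equation}\label{eq:para}
\norm{T_gf}_\mu\lesssim\norm g_{L^\infty}\norm f_\mu,\qquad|(T_\beta f_x,f)_\mu|\lesssim\norm{\beta_x}_{L^\infty}\norm f_\mu^2 .
\end{equation}

\begin{lem}
Let $\sigma>\frac12$, $\frac12\le p\le\sigma$ and $\mu=\sigma-2p$. For smooth $f,g$ and smooth scalar $\beta$,
\begin{align}
\norm{fg}_\mu&\lesssim\norm g_{L^\infty}\norm f_\mu+\norm g_\sigma\norm f_{-p},\label{eq:A1}\\
|(\beta f_x,f)_\mu|&\lesssim\big(\norm{\beta_x}_{L^\infty}\norm f_\mu+\norm{\beta_x}_\sigma\norm f_{-p}\big)\norm f_\mu,\label{eq:A2}\\
|(\beta f_x,f)_\sigma|&\lesssim\big(\norm{\beta_x}_{L^\infty}\norm f_\sigma+\norm{\beta_x}_\sigma\norm f_{L^\infty}\big)\norm f_\sigma.\label{eq:A3}
\end{align}
\end{lem}

\begin{proof}
By Bernstein's inequality and $p\ge\frac12$, the part of $f$ with frequencies below $2^n$ has supremum $O(2^{2pn}\norm f_{-p})$. Hence $\norm{T_fg}_\mu\lesssim\norm f_{-p}\norm g_\sigma$. Bernstein's inequality from $L^1$ to $L^2$ gives
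\[
2^{n\mu}\norm{\varphi_n(D)\mathcal R(f,g)}\lesssim2^{n(1/2-p)}\sum_{l\ge n-4}2^{(n-l)(\sigma-p)}c_l,\qquad\sum_lc_l\lesssim\norm f_{-p}\norm g_\sigma .
\]
The numbers $p-\frac12$ and $\sigma-p$ are non-negative and not both zero, so the right-hand side is square summable in $n$. With \eqref{eq:para} this proves \eqref{eq:A1}.

For \eqref{eq:A2} and \eqref{eq:A3} we may assume $\overline\beta=0$. The term $T_\beta f_x$ is covered by \eqref{eq:para}. In $T_{f_x}\beta+\mathcal R(f_x,\beta)$, the frequency of $f$ is at most comparable to that of $\beta$. So the bounds above apply with $g=\beta_x$, which gives \eqref{eq:A2}. The same expression is a sum of terms with frequencies $O(2^n)$ and $L^2$-norms $O(\norm f_{L^\infty}\norm{(\beta_x)_n})$. As $\sigma>0$, this gives \eqref{eq:A3}.
\end{proof}

\begin{lem}\label{lem:weight}
Let $0<\epsilon\le1$ and let $b\ge\max(50,1/\epsilon)$ be an integer. For $y$ in a bounded subset of $C^\infty(\Circle)$ and every $\delta>0$,
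\[
\norm{y_+^{b-1}f}_{-\epsilon}\le\delta\norm{y_+^bf}+C_\delta\norm f_{-1}.
\]
\end{lem}

\begin{proof}
The sequence $(\varphi_n)_n$ is an $\ell^2$-valued symbol of order $0$. Hence $\sum_n\norm{[\varphi_n(D),g]f}^2\lesssim\norm f_{-1}^2$ for $g=y_+^{b-1}$ and for $g=y_+^b$. Young's inequality gives $2^{-n\epsilon}y_+^{b-1}\le\delta y_+^b+C_\delta2^{-n}$. Therefore
\begin{align*}
\norm{y_+^{b-1}f}_{-\epsilon}^2&\lesssim\sum_n2^{-2n\epsilon}\norm{y_+^{b-1}f_n}^2+\norm f_{-1}^2\\
&\lesssim\delta^2\sum_n\norm{y_+^bf_n}^2+C_\delta\norm f_{-1}^2\lesssim\delta^2\norm{y_+^bf}^2+C_\delta\norm f_{-1}^2 .\qedhere
\end{align*}
\end{proof}

\end{document}
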